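\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\operatorname{PSL}_2(\mathbb{C})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\renewcommand{\epsilon}{\varepsilon}

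\begin{document}

\title[Minimal hyperbolic germs and the Morse index]{Minimal hyperbolic germs, hyperk\"ahler metrics\\ and the Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taubes proved that the moduli space of minimal hyperbolic germs of genus $\gamma$ is a smooth manifold, and that it is Lagrangian in the product of the cotangent bundle of Teichm\"uller space and the $\PSL$ character variety. We show that, off their critical locus, the maps to these two spaces define a pseudo-hyperk\"ahler metric with exactly $4k$ negative directions, where $k$ is the Morse index of the minimal surface. We construct such a metric, and compute its signature, for every complex semisimple group of adjoint type. We also realize each index from $0$ to $3\gamma-3$ by an embedded surface in a quasi-Fuchsian manifold. This determines which signatures occur, and shows that the known index bound $3\gamma-3$ is sharp in every genus.
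\end{abstract}

\maketitle

\section{Introduction}

The metric and second fundamental form of a closed minimal surface in a hyperbolic $3$--manifold solve the Gauss and Codazzi equations. Taubes \cite{Ta} studied the moduli space $\Hcal$ of all solutions on a surface of genus $\gamma\geq2$. He proved that $\Hcal$ is a smooth manifold of dimension $12\gamma-12$, and that it has a Lagrangian immersion in $T^*\Tcal\times\M$. Here $\Tcal$ is Teichm\"uller space and $\M$ is the $\PSL$ character variety. Each factor has a holomorphic symplectic form, and the Lagrangian property is one linear relation among the four real forms that result on $\Hcal$. This article describes the geometry defined by the remaining three. It is hyperk\"ahler wherever they are nondegenerate, and its signature records the Morse index of the surface. We then find all the indices that occur.

Much has been learned since \cite{Ta}. The space $\Hcal$ is parametrized by the tangent bundle of $\Tcal$ \cite{GU,LM,HLT2}. On the almost-Fuchsian part of $\Hcal$, where the principal curvatures lie in $(-1,1)$, the three forms are those of Donaldson's hyperk\"ahler metric \cite{Do2}; see Hodge \cite{Ho} and Trautwein \cite{Tr}. El Emam, Mazzoli, Rungi, Seppi and Tamburelli \cite{EMRST} recently continued that structure analytically to a component of a complexified space of nondegenerate germs. Thus for $\PSL$, the idea that the quaternionic relations survive beyond the almost-Fuchsian locus is not new here. For general groups, Collier, Toulisse and Wentworth \cite{CTW} construct pseudo-K\"ahler metrics on spaces of minimal surfaces, and compute the signature for certain cyclic families.

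The Morse index is known to be at most $3\gamma-3$. This follows from Toledo's theorem \cite{To} that the energy is plurisubharmonic on $\Tcal$; see Slegers \cite{Sl} and Sagman and Smillie \cite[Remark 1.1]{SS}. Unstable germs go back to Uhlenbeck \cite{Uh}, and some lie in quasi-Fuchsian manifolds \cite{CHLV}. Huang and Lucia \cite{HL} found two germs over a single point of $T^*\Tcal$; see also \cite{HLT1}.

To the best of our knowledge, the signature formula, the hyperk\"ahler metric for other groups, the sharpness of the index bound and the examples of large nullity are new. Our construction of the metric uses neither Donaldson's metric nor analytic continuation.

The rest of this section states the results. Sections \ref{s:energy} and \ref{s:metric} construct the metric for a general group, and Section \ref{s:H} applies this to $\Hcal$. Section \ref{s:glue} builds germs of each index, and Section \ref{s:qf} places them in quasi-Fuchsian manifolds. Section \ref{s:null} concerns the nullity. Two appendices contain calculations of a classical sort.

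\subsection{The metric on $\Hcal$}
Let $\Sigma$ be a closed, connected, oriented surface of genus $\gamma\geq 2$, and put
\[
n=3\gamma-3 .
\]
Hyperbolic metrics have sectional curvature $-1$, which differs by a scale from \cite{Ta}. A \emph{minimal hyperbolic germ} is a pair $(g,m)$ where $g$ is a metric on $\Sigma$, where $m=\re q$ for a quadratic differential $q$ that is holomorphic for the conformal structure $X$ of $g$, and where
\begin{equation}\label{gauss}
\Kcal_g=-1-\kappa^2 .
\end{equation}
Here $\Kcal_g$ is the Gauss curvature, and $\pm\kappa$ are the eigenvalues of $m$, with $\kappa\geq0$. The space $\Hcal$ consists of the germs modulo diffeomorphisms isotopic to the identity. The circle acts on it by $q\mapsto e^{i\theta}q$. The map to $T^*\Tcal$ sends a germ to $(X,q)$. By Bonnet's theorem, a germ comes from a minimal immersion $f\colon\widetilde\Sigma\to\HH^3$ that is equivariant for a representation $\rho$ of $\pi_1(\Sigma)$. The map to $\M$ sends the germ to $\rho$.

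The \emph{index} and \emph{nullity} of a germ are the numbers of negative and of zero eigenvalues of its Jacobi operator $-\Delta_g+2-2\kappa^2$. Write $\Hcal_k$ for the open set of germs with index $k$ and nullity $0$.

A \emph{pseudo-hyperk\"ahler metric} is a nondegenerate metric $\bg$ with parallel, orthogonal complex structures $\bI,\bJ,\bK$ such that $\bI\bJ=-\bJ\bI=\bK$. Its K\"ahler forms are $\bg(\bI\cdot,\cdot)$, $\bg(\bJ\cdot,\cdot)$ and $\bg(\bK\cdot,\cdot)$.

\begin{thm}\label{t:H}
There are closed, real $2$--forms $\omega_1,\omega_2,\omega_3$ on $\Hcal$ such that $\omega_2+i\omega_3$ and $\omega_3+i\omega_1$ are nonzero constant multiples of the pull-backs of the holomorphic symplectic forms of $T^*\Tcal$ and $\M$. They have the following properties.
\begin{enumerate}
\item On $\Hcal_k$ they are the K\"ahler forms of a mapping class group invariant pseudo-hyperk\"ahler metric with $4(n-k)$ positive and $4k$ negative directions. The structures $\bI$ and $\bJ$ are pulled back from $T^*\Tcal$ and $\M$.
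\item All three are degenerate at each germ of positive nullity.
\item The set $\Hcal_k$ is nonempty if and only if $0\leq k\leq n$.
\end{enumerate}
\end{thm}

The Lagrangian theorem of \cite{Ta} is the statement that the same $\omega_3$ appears in both pull-backs, and (2) also follows from \cite{Ta}. By (1), the metric is positive definite exactly on the strictly stable germs. By (3), it is negative definite on a nonempty open set.

\subsection{$\Hcal$ and the Morse index}
The existence assertion in (3) has a stronger form.

\begin{thm}\label{t:index}
For every $\gamma\geq2$ there is a nonempty open subset of $T^*\Tcal$ over each point of which lie $2^n$ distinct germs of nullity $0$, with $\binom nk$ of them in $\Hcal_k$. Each of these is the germ of an embedded minimal surface in a quasi-Fuchsian manifold, whose inclusion is a homotopy equivalence.
\end{thm}

Taubes deduced from his theorem that the nullity is at most $6\gamma-6$. Let $N(\gamma)$ denote the largest nullity of a germ of genus $\gamma$.

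\begin{thm}\label{t:null}
The Jacobi operator of a germ has at most $n$ eigenvalues less than $2$. The maximum on $\Hcal$ of index plus nullity is exactly $3\gamma-3$, and $N(\gamma)\leq 3\gamma-4$. Moreover, $N(2)=2$, and $N(\gamma)>\sqrt\gamma-1$ whenever $\gamma=p^2-p+1$ with $p$ prime.
\end{thm}

We do not determine $N(\gamma)$ for $\gamma>2$, or its order of growth.

\subsection{Other groups}
Let $G$ be a nontrivial connected complex semisimple group of adjoint type. From now on, $\M$ denotes the manifold of conjugacy classes of irreducible representations $\pi_1(\Sigma)\to G$ with trivial centralizer. Give the symmetric space of $G$ the metric from the Killing form. For each $(X,\rho)\in\Tcal\times\M$ there is a unique $\rho$--equivariant harmonic map from $\widetilde X$ to this space \cite{Co,Do1}, and it depends smoothly on $(X,\rho)$; see \cite{CTW}. Let $E(X,\rho)$ be its energy.

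Let $\W$ be the set of pairs such that $X$ is a critical point of $E(\cdot,\rho)$. These are the equivariant branched minimal surfaces, and $\A=E|_\W$ is their area. Let $\W_k\subset\W$ be the set where the critical point is nondegenerate and has index $k$. For an immersion, $k$ is the Morse index of the area (Lemma \ref{l:hess}). By the implicit function theorem, $\W_k$ is a manifold, and the projection $\pi\colon\Tcal\times\M\to\M$ restricts to a local diffeomorphism on it.

\begin{thm}\label{t:G}
The manifold $\W_k$ has a mapping class group invariant pseudo-hyperk\"ahler metric with exactly $4(n-k)$ positive directions. The structure $\bJ$ is pulled back from $\M$, the form $\omega_3+i\omega_1$ is a constant multiple of the pull-back of Goldman's form, and $\omega_2=d(d\A\circ\bJ)$. The set $\W_k$ is nonempty if and only if $0\leq k\leq n$.
\end{thm}

In particular, a change of sign makes $\W_n$ a Riemannian hyperk\"ahler manifold for every $G$.

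\section{The energy and the circle action}\label{s:energy}

This section collects what is needed about Higgs bundles. The following facts are standard \cite{Hi1,Hi2,Si}; Section 2 of \cite{Hi3} has a summary. The Higgs field $\Phi$ is the $(1,0)$ part of the derivative of the harmonic map.

\begin{itemize}
\item[(H1)] Each $X\in\Tcal$ gives $\M$ a positive definite hyperk\"ahler metric $\ip{\,}{}$, with complex structures $I,J,K=IJ$ and K\"ahler forms $\omega_I,\omega_J,\omega_K$. Here $J$ is the usual complex structure of $\M$. The form $\omega_K+i\omega_I$ is a fixed imaginary multiple of Goldman's form. Thus $J$, $\omega_I$ and $\omega_K$ do not depend on $X$.
\item[(H2)] The circle action $R_\theta=R^X_\theta$ given by $\Phi\mapsto e^{i\theta}\Phi$ preserves the metric and $I$. It multiplies $\Omega_I=\omega_J+i\omega_K$ by $e^{i\theta}$. After scaling the metric by a constant independent of $X$, its generator is $Z=I\nabla E$, with the gradient taken on $\M$.
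\item[(H3)] The partial derivative of $E$ along $\mu\in T_X\Tcal$ is $\re h_\mu$, where $h_\mu$ is a constant multiple of $\int\mu\operatorname{tr}\Phi^2$. The functions $h_\mu$ are complex linear in $\mu$, are $I$--holomorphic, and Poisson commute for $\Omega_I$. They obey $h_\mu\circ R_\theta=e^{2i\theta}h_\mu$.
\end{itemize}

Put $Y_\mu=\nabla\re h_\mu$. Holomorphicity and Poisson commutativity give
\begin{equation}\label{Y}
Y_{i\mu}=-IY_\mu\qquad\text{and}\qquad \Omega_I(Y_\mu,Y_{\mu'})=0 .
\end{equation}
Define a circle action on $\Tcal\times\M$ by $\tau_\theta(X,\rho)=(X,R^X_\theta\rho)$. It is smooth, because $R^X_\theta$ is the Hamiltonian flow of $E(X,\cdot)$ for the fixed form $\omega_I$. By (H3), it preserves $\W$.

The next two lemmas are not new. The first expresses the family of flat connections in Hitchin's paper \cite{Hi3}. The second gives the Levi form of the energy, for which see \cite{To,Tos,CTW,Hi3}. Proofs are included because the signs and constants matter.

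\begin{lem}\label{l:flow}
For a tangent vector $(\mu,\xi)$ to $\Tcal\times\M$,
\[
d(\pi\circ\tau_\theta)(\mu,\xi)=dR_\theta\bigl(\xi+\tfrac12(1-e^{-2\theta I})Y_\mu\bigr).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:flow}]
Since $\omega_I$ is independent of $X$, the derivative of $Z$ along $\mu$ is $IY_\mu$. The derivative of its flow is therefore $dR_\theta\int_0^\theta R_s^*(IY_\mu)\,ds$. By (H2), (H3) and \eqref{Y}, the integrand is $IY_{e^{2is}\mu}=Ie^{-2sI}Y_\mu$. Now integrate.
\end{proof}

\begin{lem}\label{l:levi}
Let $(X,\rho)\in\W$, and let $H$ be the Hessian of $E(\cdot,\rho)$ at $X$. Then
\begin{equation}\label{levi}
H(\mu,\mu')+H(i\mu,i\mu')=\ip{Y_\mu}{Y_{\mu'}} .
\end{equation}
Moreover, $\tau_\theta$ preserves each $\W_k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:levi}]
Let $L$ denote the right side of \eqref{levi}. It is unchanged when both arguments are multiplied by $i$. Let $H_\theta$ be the Hessian at $\tau_\theta(X,\rho)$. Extend $\mu'$ to a vector field on $\Tcal$, and differentiate the identity $\re h_{\mu'}\circ\tau_\theta=\re h_{e^{2i\theta}\mu'}$ along $(\mu,0)$. Lemma \ref{l:flow} gives
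\[
H_\theta(\mu,\mu')+\tfrac12L(\mu-e^{2i\theta}\mu,\,e^{2i\theta}\mu')=H(\mu,e^{2i\theta}\mu').
\]
With $B=H-\frac12L$, this reads $H_\theta(\mu,\mu')=\frac12L(\mu,\mu')+B(\mu,e^{2i\theta}\mu')$. As $H_{\pi/4}$ is symmetric, $B(\mu,i\mu')=B(i\mu,\mu')$. Hence $B(i\mu,i\mu')=-B(\mu,\mu')$, which is \eqref{levi}. It also follows that $H_\theta(\mu,\mu')=H(e^{i\theta}\mu,e^{i\theta}\mu')$, and this proves the last assertion.
\end{proof}

\section{The metric and its signature}\label{s:metric}

This section proves Theorem \ref{t:G}, apart from the existence of points in $\W_k$. Define three closed forms on all of $\Tcal\times\M$ by
\begin{equation}\label{forms}
\omega_1=-\pi^*\omega_I,\qquad \omega_3=-\pi^*\omega_K,\qquad \omega_2=\tau_{\pi/2}^*\,\omega_3 .
\end{equation}
They are invariant under the mapping class group.

\begin{prop}\label{p:metric}
On $\W_k$, the forms \eqref{forms} are the K\"ahler forms of a pseudo-hyperk\"ahler metric with exactly $4(n-k)$ positive directions. Moreover, $\bJ=\pi^*J$ and $\omega_2=d(d\A\circ\bJ)$.
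\end{prop}

\begin{proof}[Proof of Proposition \ref{p:metric}]
The proof has four parts. Fix $(X,\rho)\in\W_k$, and write $T=T_X\Tcal$ and $V=T_\rho\M$.

\textbf{Part 1}: \emph{A symmetric symplectic operator.} Let $\iota$ denote multiplication by $i$ on $T$, and choose an $\iota$--invariant inner product there. Regard $H$ as an invertible symmetric operator on $T$, and $Y$ as a map $T\to V$. The tangent space of $\W_k$ is given by $H\mu+Y^*\xi=0$. Identify it with $V$ by $(\mu,\xi)\mapsto\xi$. Then
\begin{equation}\label{C}
\xi+Y_\mu=C\xi,\qquad\text{where}\quad C=1-P\quad\text{and}\quad P=YH^{-1}Y^* .
\end{equation}
Equations \eqref{Y} and \eqref{levi} give
\[
IY=-Y\iota,\qquad Y^*I=-\iota Y^*,\qquad H\iota+\iota H=\iota Y^*Y=-Y^*IY .
\]
It follows that
\[
IP+PI=-YH^{-1}(H\iota+\iota H)H^{-1}Y^*=PIP .
\]
Thus the symmetric operator $C$ obeys
\begin{equation}\label{CIC}
CIC=I .
\end{equation}
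In particular, $C$ is invertible.

\textbf{Part 2}: \emph{The quaternionic relations.} Let $U\subset V$ be the image of $Y$. By \eqref{Y}, $U$ is orthogonal to $JU$. The operator $C$ preserves $U$ and is the identity on $U^\perp$. Likewise, $C'=J^{-1}CJ$ preserves $JU$ and is the identity on $(JU)^\perp$. So $C$ and $C'$ commute, and
\[
\Gamma=CC'
\]
is symmetric, is invertible, and commutes with $J$. Since $J$ anticommutes with $I$, equation \eqref{CIC} implies $C'IC'=I$. Hence $\Gamma I\Gamma=I$. Set
\begin{equation}\label{metric}
\bg=-\ip{\Gamma\cdot}{\cdot},\qquad \bI=\Gamma^{-1}I,\qquad \bJ=J,\qquad \bK=\Gamma^{-1}K .
\end{equation}
The preceding identities give $\bI^2=\bJ^2=-1$ and $\bI\bJ=-\bJ\bI=\bK$.

By definition, $\omega_1=\bg(\bI\cdot,\cdot)$ and $\omega_3=\bg(\bK\cdot,\cdot)$. By (H2), $R_{\pi/2}^*\omega_K=\omega_J$. Lemma \ref{l:flow} and \eqref{C} then give
\[
\omega_2(\xi,\xi')=-\omega_J(C\xi,C\xi')=-\ip{JC'C\xi}{\xi'}=\bg(\bJ\xi,\xi').
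\]
As the three forms are antisymmetric, $\bI,\bJ,\bK$ are $\bg$--orthogonal. The $-i$ eigenbundle of $\bI$ is the kernel of the closed form $\omega_2+i\omega_3$, so it is involutive. Thus $\bI$ is integrable. Its K\"ahler form is closed, so $\bI$ is parallel. The same argument applies to $\bJ$ and $\bK$.

\textbf{Part 3}: \emph{The signature.} Consider the quadratic form
\[
H(\mu,\mu)+2\ip{Y_\mu}{\xi}+|\xi|^2
\]
on $T\oplus V$. Completing the square in $\mu$ shows that it is equivalent to $H\oplus C$. Completing the square in $\xi$, and using \eqref{levi}, writes it as
\[
|\xi+Y_\mu|^2-H(i\mu,i\mu).
\]
The second expression has $2n-k$ negative directions, since $T$ has real dimension $2n$. Therefore $C$ has $2n-2k$ negative eigenvalues, and in particular $k\leq n$. Now $\Gamma$ acts as $C$ on $U$, as $C'$ on $JU$, and as the identity on the orthogonal complement of both. So $\Gamma$ has $4(n-k)$ negative eigenvalues. These are the positive directions of $\bg$.

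\textbf{Part 4}: \emph{The potential.} By Lemma \ref{l:flow}, the value of $\tau_\theta^*\omega_3$ on two tangent vectors is $-\im\bigl(e^{i\theta}\Omega_I(\xi_\theta,\xi'_\theta)\bigr)$, where $\xi_\theta=\xi+\frac12(1-e^{-2\theta I})Y_\mu$. The form $\Omega_I$ is complex bilinear for $I$ and vanishes on $U$. So this value is a linear combination of $e^{i\theta}$ and $e^{-i\theta}$. Its values at $\theta=0$ and $\theta=\pi/2$ then show that
\[
\tau_\theta^*\omega_3=\cos\theta\,\omega_3+\sin\theta\,\omega_2 .
\]
Differentiating at $\theta=0$ gives $\omega_2=d(\omega_3(Z,\cdot))$. Finally, $\omega_3(Z,\xi)=\ip{\nabla E}{J\xi}$. On $\W_k$ this equals $d\A(\bJ\xi)$, because the derivative of $E$ along $\Tcal$ vanishes there.
\end{proof}

The argument also treats real forms of $G$. The involution of $\M$ defined by a real form preserves $E$, $\ip{\,}{}$ and $I$, and it reverses $J$. At a fixed point it acts as $+1$ on $U$ and as $-1$ on $JU$. Its fixed set in $\W_k$ is therefore pseudo-K\"ahler, with exactly $2(n-k)$ positive directions. For $k=0$ this agrees, up to overall sign, with the rank two signatures in \cite{CTW}.

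\section{The symplectic forms on $\Hcal$}\label{s:H}

Take $G=\PSL$, so that the symmetric space is $\HH^3$ up to scale. This section identifies the forms \eqref{forms} on $\Hcal$. Besides the smoothness of $\Hcal$ and its two maps, it uses two results of \cite{Ta}.
\begin{itemize}
\item[(T1)] For each of the maps from $\Hcal$ to $\M$ and to $T^*\Tcal$, the kernel of the differential is isomorphic to the kernel of the Jacobi operator (Propositions 3.2 and 3.3 there).
\item[(T2)] Let $\Omega$ be the pull-back to $\Hcal$ of the holomorphic symplectic form of $T^*\Tcal$. The pull-back of the imaginary part of Goldman's form is a nonzero constant multiple of $\re\Omega$ (Lemma 4.1 there).
\end{itemize}
It also uses the following lemma, which is proved in Appendix \ref{a:hess}. The equality of indices is known; see \cite{EM} and \cite[Remark 1.1]{SS}.

\begin{lem}\label{l:hess}
For any $G$, suppose that the harmonic map at $(X,\rho)\in\W$ is an immersion. Then $H$ has the same index and nullity as the second variation of area on equivariant normal fields.
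\end{lem}

\begin{proof}[Proof of Theorem \ref{t:H}, granted Theorem \ref{t:index}]
The holonomy of a germ is non-elementary. If not, it would preserve a point, a geodesic or an ideal point. Let $b$ be the hyperbolic cosine of the distance to that set in the first two cases, and a Busemann function in the third. The Hessian of $b$ has positive trace on every $2$--plane. So $d(b\circ f)$ would descend to a $1$--form on $\Sigma$ with positive divergence, which is impossible.

Thus $\rho$ is irreducible with trivial centralizer, and $f$ is the harmonic map for $(X,\rho)$. This gives a smooth map $\Hcal\to\Tcal\times\M$ with image in $\W$. By Lemma \ref{l:hess} it sends $\Hcal_k$ to $\W_k$, and by (T1) it does so as a local diffeomorphism. Use it to pull back the forms \eqref{forms}.

This map respects the circle actions. Indeed, $R_\theta$ keeps the connection on $f^*T\HH^3$ and replaces $df$ by $df\circ e^{\theta j}$, where $j$ is the complex structure of $X$. The induced metric and unit normal are unchanged, and $m$ becomes $m(\cdot,e^{\theta j}\cdot)=\re(e^{i\theta}q)$.

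By (T2), $\omega_3=c\re\Omega$ on $\Hcal$ for a nonzero real constant $c$. The circle acts on $\Omega$ with weight one, so $\omega_2=c\re(i\Omega)$. Hence
\[
\omega_2+i\omega_3=ic\,\Omega .
\]
The statement about $\omega_3+i\omega_1$ is (H1). A holomorphic symplectic form determines its complex structure, so $\bI$ is pulled back from $T^*\Tcal$. Since $\dim\Hcal=4n$, Proposition \ref{p:metric} proves (1), and shows that $\Hcal_k$ is empty for $k>n$. Each $\omega_j$ is pulled back from $\M$ or from $T^*\Tcal$, so (T1) proves (2). Theorem \ref{t:index} supplies the rest of (3).
\end{proof}

\section{Germs with prescribed index}\label{s:glue}

The germs in Theorem \ref{t:index} are made from nearly geodesic pairs of pants joined by $n$ thin necks. Each neck is modelled on a helicoid, and each unstable helicoid adds one to the index. The stability of hyperbolic helicoids was studied by Mori \cite{Mo}. The use of short geodesics with large twist to produce several least area surfaces is due to Wang \cite{Wa} and to Huang and Wang \cite{HW}.

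If $g=e^{2u}|dz|^2$ and $q=i\,dz^2$, with $z=x+iy$, then $\kappa=e^{-2u}$ and \eqref{gauss} reads $u_{xx}+u_{yy}=2\cosh 2u$. For $a>0$, let $u_a(x)$ be the maximal solution of
\begin{equation}\label{ode}
u''=2\cosh 2u,\qquad u(0)=-\tfrac12\log a,\qquad u'(0)=0 .
\end{equation}
On functions of $x$ alone, the corresponding Jacobi operator is
\[
\Lcal_a=e^{-2u_a}\bigl(-\partial_x^2+4\sinh 2u_a\bigr).
\]
The next lemma is proved in Appendix \ref{a:hel}.

\begin{lem}\label{l:hel}
The function $u_a$ is even and is defined on a bounded interval $(-\ell(a),\ell(a))$. It has the following properties.
\begin{enumerate}
\item The function $\ell$ is continuous, and tends to $0$ as $a\to0$ and as $a\to\infty$. With $\delta=\ell(a)-|x|$, the function $u_a+\log\delta$ is $\delta^2$ times a smooth function of $\delta$ near $\delta=0$.
\item The pair $(e^{2u_a}|dz|^2,\re(i\,dz^2))$ on the strip $|x|<\ell(a)$ is induced by a complete, minimal, bi-Lipschitz embedding in $\HH^3$. It has $\kappa\leq a$.
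\item If $a$ is large, the quadratic form of $\Lcal_a$ is negative on some compactly supported function, and $\Lcal_a\psi=0$ has no nonzero bounded solution.
\item For $0<x_0<\ell(a)$, the second Neumann eigenvalue of $\Lcal_a$ on $[-x_0,x_0]$ is positive.
\end{enumerate}
\end{lem}

Fix $a_+>1$ so large that (3) holds and $\ell(a_+)<\ell(1)$. By (1), there is $a_-<1$ with $\ell(a_-)=\ell(a_+)$. Call this common value $\ell$.

\subsection{The Riemann surface}
Take three half cylinders, indexed by $\Z/3$, with coordinates $\zeta=t+is$, where $t\geq0$ and $s\in\R/\Z$. For $0\leq s\leq\frac12$, glue the boundary point $is$ of each to the point $-is$ of the next. The result is a thrice punctured sphere $S$, with a symmetry of order three that permutes its ends. The form $d\zeta^2$ is a holomorphic quadratic differential on $S$ with two simple zeros.

Write the complete hyperbolic metric of $S$ as $g_S=e^{2v}|d\zeta|^2$ on each end. A standard cusp coordinate is a holomorphic function of $e^{-2\pi\zeta}$ with a simple zero. So there is a constant $c$, the same for the three ends, such that $v+\log(t+c)$ and all its derivatives decay exponentially as $t\to\infty$.

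Choose a connected trivalent graph with $2\gamma-2$ vertices and $n$ edges, and take a copy of $S$ for each vertex. For small $\epsilon>0$, cut off each end at $t=t_\epsilon=\ell/\epsilon-c$. For each edge, glue the two corresponding ends by $\zeta'=2t_\epsilon-\zeta$. This gives a closed Riemann surface $X_\epsilon$ of genus $\gamma$, with a holomorphic quadratic differential $q_\epsilon=i\epsilon^2d\zeta^2$. Fix a marking of it.

Each edge gives an essential cylinder in $X_\epsilon$, called a \emph{neck}. In the coordinate $z=x+iy=\epsilon(\zeta-t_\epsilon)$ on a neck,
\[
y\in\R/\epsilon\Z,\qquad q_\epsilon=i\,dz^2,\qquad \delta:=\ell-|x|=\epsilon(t+c),
\]
where $t$ is measured from the nearer end. Label each neck with $+$ or $-$. The pair $(X_\epsilon,q_\epsilon)$ does not depend on the labels.

\begin{prop}\label{p:glue}
For small $\epsilon$, each of the $2^n$ labellings gives a germ over $(X_\epsilon,q_\epsilon)$. These germs are distinct. Each has nullity $0$, and its index is the number of necks labelled $+$.
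\end{prop}

The rest of this section proves the proposition. All implied constants are independent of $\epsilon$.

\subsection{Solving the Gauss equation}
Define a conformal metric $g_\epsilon$ on $X_\epsilon$ as follows. On the part $\delta\geq2\sqrt\epsilon$ of a neck labelled $\pm$, it is $e^{2u_{a_\pm}}|dz|^2$. Off the parts $\delta\geq\sqrt\epsilon$ of the necks, it is $g_S$. In between, interpolate the logarithms of the two conformal factors with a fixed cut-off function of $\delta/\sqrt\epsilon$. Let $\kappa_\epsilon$ be the function $\kappa$ for the pair $(g_\epsilon,q_\epsilon)$.

On the interpolation region, both $u_{a_\pm}$ and $v-\log\epsilon$ differ from $-\log\delta$ by $O(\epsilon)$. This holds in every $C^r$ norm of the hyperbolic metric $\delta^{-2}|dz|^2$. So off the regions $\delta\geq2\sqrt\epsilon$, the curvature of $g_\epsilon$ is $-1+O(\epsilon)$, and $\kappa_\epsilon=O(\epsilon^2(1+t)^2)=O(\epsilon)$. On those regions \eqref{gauss} holds exactly. Hence
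\begin{equation}\label{err}
e_\epsilon:=\Kcal_{g_\epsilon}+1+\kappa_\epsilon^2=O(\epsilon)
\end{equation}
in every $C^r$ norm of $g_\epsilon$. The same description shows that $\Kcal_{g_\epsilon}$, $q_\epsilon$ and their covariant derivatives are bounded independently of $\epsilon$.

The metric $e^{2w}g_\epsilon$ solves \eqref{gauss} if and only if
\begin{equation}\label{w}
\Lcal w=-e_\epsilon-(e^{2w}-1-2w)-\kappa_\epsilon^2(e^{-2w}-1+2w),
\qquad \Lcal=-\Delta_{g_\epsilon}+2-2\kappa_\epsilon^2 .
\end{equation}

\begin{lem}\label{l:inv}
There is a constant $c_0$ such that $\|w\|_\infty\leq c_0\|\Lcal w\|_\infty$ for all small $\epsilon$ and all smooth $w$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:inv}]
If not, there are $\epsilon_j\to0$, functions $w_j$ and points $p_j$ with $w_j(p_j)=\|w_j\|_\infty=1$ and $\|\Lcal w_j\|_\infty\to0$. At the maximum $p_j$ one has $2-2\kappa_{\epsilon_j}^2\leq\Lcal w_j$. So $\liminf\kappa_{\epsilon_j}(p_j)\geq1$. Since $a_-<1$, the point $p_j$ lies for large $j$ in a neck labelled $+$, with $x(p_j)$ in a fixed compact subset of $(-\ell,\ell)$.

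Lift $w_j$ from this neck to the strip, so that $y(p_j)=0$. On any compact subset of the strip, the metric is $e^{2u_{a_+}}|dz|^2$ for large $j$. By interior elliptic estimates, a subsequence converges in $C^1_{\mathrm{loc}}$ to a nonzero bounded solution of the Jacobi equation. Since $w_j$ has period $\epsilon_j$ in $y$, the limit is independent of $y$. This contradicts Lemma \ref{l:hel}(3).
\end{proof}

The self-adjoint operator $\Lcal$ is therefore invertible, and its inverse has norm at most $c_0$ on $C^0$. By \eqref{err} and the contraction mapping theorem, \eqref{w} has a unique solution in a fixed small ball of $C^0$, and $\|w\|_\infty=O(\epsilon)$. The solution is smooth by elliptic regularity. So $(e^{2w}g_\epsilon,\re q_\epsilon)$ is a germ.

On the circle $x=0$ of a neck labelled $\pm$, this germ has $\kappa=a_\pm+O(\epsilon)$. Different labellings therefore give different metrics on $X_\epsilon$. They give different points of $\Hcal$, since a conformal automorphism isotopic to the identity is the identity.

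\subsection{The index}
Let $k$ be the number of necks labelled $+$. The second variation of area for the germ is
\[
\int\bigl(|d\phi|^2+(2e^{2w}-2\kappa_\epsilon^2e^{-2w})\phi^2\bigr)\,dA_{g_\epsilon}.
\]
It differs from the quadratic form of $\Lcal$ by $O(\epsilon)\|\phi\|_2^2$. It is enough to find $c_1>0$, independent of $\epsilon$, such that $k$ eigenvalues of $\Lcal$ are at most $-c_1$ and the others are at least $c_1$.

Place the test function of Lemma \ref{l:hel}(3) on each neck labelled $+$. This gives $k$ functions with disjoint supports and a fixed negative Rayleigh quotient, which proves the first bound.

For the second, choose $x_0<\ell$ with $e^{-2u_{a_+}(x_0)}\leq\frac12$. Cut out the $k$ cylinders $|x|\leq x_0$ from the necks labelled $+$, and impose Neumann conditions on all the pieces. This can only lower the eigenvalues. Outside the cylinders, $\kappa_\epsilon\leq\max(a_-,\frac12)$, so the potential has a fixed positive lower bound. On each cylinder, expand in Fourier series in $y$. The nonconstant modes have frequency at least $2\pi/\epsilon$, so their eigenvalues tend to infinity. By Lemma \ref{l:hel}(4), all eigenvalues of the constant mode except the first have a fixed positive lower bound. This proves the second bound, and with it Proposition \ref{p:glue}. \qed

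\section{Placing the germs in quasi-Fuchsian manifolds}\label{s:qf}

This section finishes the proofs of Theorems \ref{t:index} and \ref{t:G}. Fix a labelling, and let $f_\epsilon\colon\widetilde X_\epsilon\to\HH^3$ be the equivariant immersion defined by the germ of Proposition \ref{p:glue}.

\begin{prop}\label{p:qf}
For small $\epsilon$, the map $f_\epsilon$ is injective and is a quasi-isometric embedding.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:qf}]
The metrics $g_\epsilon$ have negative curvature, bounded with all derivatives. Their universal covers thus have uniformly bounded geometry. Elliptic estimates for \eqref{w} on these covers show that $w\to0$ in every $C^r$ norm.

Take any sequence $\epsilon_j\to0$ and points $p_j\in\widetilde X_{\epsilon_j}$. After passing to a subsequence, there are two cases. In the first, $p_j$ lies over a neck and $\delta(p_j)$ has a positive lower bound. The pointed fundamental forms then converge to those of one of the two helicoids. In the second, $\kappa\to0$ on every ball of fixed radius about $p_j$, and the limiting forms are those of a totally geodesic plane. By continuous dependence in Bonnet's theorem, the maps $f_{\epsilon_j}$, composed with isometries of $\HH^3$, converge smoothly on compact sets to the corresponding embedding.

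These three embeddings have a common bi-Lipschitz constant $\lambda\geq1$. It follows that for each $R$, and all small enough $\epsilon$,
\begin{equation}\label{loc}
\dist(f_\epsilon(p),f_\epsilon(p'))\geq\tfrac1{2\lambda}\dist(p,p')\qquad\text{whenever }\dist(p,p')\leq R .
\end{equation}
Indeed, take a sequence of counterexamples. If $\dist(p,p')$ stays away from $0$, the limit contradicts the choice of $\lambda$. If it tends to $0$, the ratio of the two distances tends to $1$, since the second fundamental forms are bounded.

Now use the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP}. It provides $R$, $\lambda'$ and $c'$, depending only on $\lambda$, such that any path in $\HH^3$ that is $2\lambda$--bi-Lipschitz on intervals of length $R$ is a $(\lambda',c')$--quasi-geodesic. Apply this to the images of the geodesics of $\widetilde X_\epsilon$. For small $\epsilon$ and all $p,p'$, it gives
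\[
\dist(f_\epsilon(p),f_\epsilon(p'))\geq\dist(p,p')/\lambda'-c' .
\]
As $f_\epsilon$ does not increase distances, it is a quasi-isometric embedding. Two points with the same image are within $\lambda'c'$ of each other. So \eqref{loc}, with $R=\lambda'c'$, proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:index}]
By Proposition \ref{p:qf}, the orbit map of the holonomy is a quasi-isometric embedding of $\pi_1(\Sigma)$. The holonomy is therefore faithful and convex cocompact, that is, quasi-Fuchsian. Since $f_\epsilon$ is injective and equivariant, it descends to an embedding of $\Sigma$ in the quotient, and this is a homotopy equivalence. This proves the theorem over the point $(X_\epsilon,q_\epsilon)$.

By (T1), each of the $2^n$ germs has a neighborhood that maps diffeomorphically onto a neighborhood of this point. Lying in $\Hcal_k$ and being embedded in a quasi-Fuchsian manifold are open conditions. So the conclusion holds at all nearby points of $T^*\Tcal$.
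\end{proof}

\begin{proof}[Proof of Theorem \ref{t:G}]
After Proposition \ref{p:metric}, it remains to find a point of $\W_k$ when $0\leq k\leq n$. Take a germ in $\Hcal_k$, and compose its holonomy with the principal homomorphism $\PSL\to G$. The image of that homomorphism has trivial centralizer and lies in no proper parabolic subgroup \cite{Ko}. The holonomy is non-elementary, hence Zariski dense in the complex algebraic group $\PSL$. So the composition lies in $\M$.

The principal homomorphism induces a totally geodesic embedding of $\HH^3$ in the symmetric space of $G$, isometric up to scale. By uniqueness of harmonic maps, the two energy functions on $\Tcal$ are proportional. Lemma \ref{l:hess} now gives the required point.
\end{proof}

\section{The nullity}\label{s:null}

This section proves Theorem \ref{t:null}. The upper bound adapts the argument of Ejiri and Micallef \cite{EM} to complex valued variations.

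\begin{proof}[Proof of Theorem \ref{t:null}]
\textbf{Part 1}: \emph{Upper bounds.} Write $g=e^{2u}|dz|^2$ and $q=\varphi\,dz^2$ locally. A complex valued function $\phi$ defines a Beltrami differential $\phi\bar\varphi e^{-2u}$, and so a class in $H^1(X,TX)\cong\C^n$. Suppose that this class vanishes. Then $\phi\bar\varphi e^{-2u}=v_{\bar z}$ for a vector field $v\,\partial_z$.

Put $M=\int\kappa^2|\phi|^2\,dA_g$. Integration by parts gives
\[
M=\int e^{2u}|v_{\bar z}|^2\,dx\,dy=\int e^{2u}\bigl(|v_z+2u_zv|^2+2u_{z\bar z}|v|^2\bigr)\,dx\,dy .
\]
By \eqref{gauss}, $4u_{z\bar z}\geq|\varphi|^2e^{-2u}$, and so $\int|\varphi v|^2\,dx\,dy\leq2M$. Since $\varphi$ is holomorphic,
\[
M=\int\varphi\bar\phi\,v_{\bar z}\,dx\,dy=-\int\varphi v\,\overline{\phi_z}\,dx\,dy
\leq\Bigl(2M\int|\phi_z|^2\,dx\,dy\Bigr)^{1/2}.
\]
Thus $2M\leq4\int|\phi_z|^2\,dx\,dy=\int|d\phi|^2\,dA_g$. The Hermitian form of the Jacobi operator is therefore at least $2\|\phi\|_2^2$ on a subspace of complex codimension at most $n$. So at most $n$ eigenvalues are less than $2$.

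In particular, index plus nullity is at most $n$, and Theorem \ref{t:index} attains this value. The lowest eigenvalue is simple, so a germ with nullity at least $2$ has index at least $1$. Hence $N(\gamma)\leq n-1$.

\textbf{Part 2}: \emph{Lower bounds.} For each $X$, the map that sends a germ to the class of $\bar\varphi e^{-2u}$ is a bijection from the germs with conformal structure $X$ to $H^1(X,TX)$ \cite{HLT2}; see also \cite{GU,LM}. By invariance of domain, the resulting map $\Hcal\to T\Tcal$ is a homeomorphism. Scaling the class thus joins any germ to the totally geodesic one, through germs on $X$. The path is fixed by every orientation preserving symmetry of the given germ.

Let $\Lambda$ be a finite group of such symmetries. Suppose that the second variation is negative definite on a space of functions isomorphic to an irreducible real representation $F$ of $\Lambda$. Consider the lowest eigenvalue of the Jacobi operator on the $F$--isotypic functions. It varies continuously along the path, is negative at one end, and is at least $2$ at the other. Where it vanishes, the nullity is at least $\dim F$.

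In genus $2$, apply Proposition \ref{p:glue} to the graph with two vertices joined by three edges, with every neck labelled $+$. Glue each end of one copy of $S$ to the end of the other with the same index in $\Z/3$. Then $\Z/3$ preserves the germ, by uniqueness of the small solution of \eqref{w}. It permutes the three test functions cyclically, so their span contains a $2$--dimensional irreducible real representation. Thus $N(2)=2$.

Next let $\Lambda$ be the group of affine transformations of the field with $p$ elements. It has order $p(p-1)$ and two generators, so it is a quotient of the fundamental group of the same graph. Pull back the genus $2$ germ to the corresponding cover, which has genus $\gamma=p^2-p+1$. The lifts of a neck are permuted freely by $\Lambda$, so the test functions on them span the regular representation. The functions on the field with sum zero form an irreducible real representation of dimension $p-1$, because the action is doubly transitive. Hence $N(\gamma)\geq p-1>\sqrt\gamma-1$.
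\end{proof}

The bound $3\gamma-4$ is not attained when $\gamma\geq8$. A germ attaining it would have index $1$, and S\'evennec \cite{Se} proved that the second eigenvalue of a Schr\"odinger operator on $\Sigma$ has multiplicity at most $2\gamma+3$.

\appendix

\section{The Hessians of area and energy}\label{a:hess}

\begin{proof}[Proof of Lemma \ref{l:hess}]
Let $f$ be the minimal immersion. Represent a neighborhood of $X$ in $\Tcal$ by a smooth family of complex structures. The tangent space $T$ of this family is a complement to the image of $\bar\partial$ in the space $\mathcal B$ of smooth Beltrami differentials. The energy of an equivariant immersion $f'$, with respect to a complex structure $j'$, is
\[
\operatorname{Area}(f')+\int\frac{2|b|^2}{1-|b|^2}\,dA_{f'} ,
\]
where $b$ is the Beltrami coefficient of the induced metric relative to $j'$. At the critical point $(f,X)$, its Hessian on a variation $(s,\mu)$ with $\mu\in T$ is therefore
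\begin{equation}\label{joint}
Q(s^\perp)+4\|\dot b\|_2^2,\qquad \dot b=\bar\partial s^\top+\beta(s^\perp)-\mu .
\end{equation}
Here $Q$ is the second variation of area, and $\beta$ is a linear bundle map given by the second fundamental form. There are no nonzero holomorphic vector fields on $X$. So $(s,\mu)\mapsto(s^\perp,\dot b)$ is a linear bijection onto the sum of the normal fields and $\mathcal B$. Hence \eqref{joint} has the index and nullity of $Q$.

On the subspace $\mu=0$, the form \eqref{joint} is the second variation of energy for a fixed domain. The target has nonpositive curvature, so this is nonnegative. It vanishes only when $s$ is parallel and commutes with $df$. Such an $s$ defines an element of the Lie algebra of the centralizer of $\rho$, and so is zero. Thus \eqref{joint} is positive definite on this subspace.

Let $s_\mu$ be the derivative of the harmonic map along $\mu$. Differentiating the harmonic map equation shows that the pairs $(s_\mu,\mu)$ form a complement to the subspace $\mu=0$, orthogonal to it for \eqref{joint}. On this complement, \eqref{joint} equals $H$. So it also has the index and nullity of $H$.
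\end{proof}

\section{The helicoids}\label{a:hel}

\begin{proof}[Proof of Lemma \ref{l:hel}]
(1) The solution of \eqref{ode} is even and convex. Put $r=e^{-u_a}$. The first integral of \eqref{ode} and its derivative are
\begin{equation}\label{r}
r'^2=(a-r^2)(a^{-1}+r^2)\qquad\text{and}\qquad r''=(a-a^{-1})r-2r^3 .
\end{equation}
So $r$ decreases from $\sqrt a$ at $x=0$, and reaches $0$ at
\[
\ell(a)=\int_0^1\frac{dt}{\sqrt{(1-t^2)(a^{-1}+at^2)}} .
\]
This is $O(\sqrt a)$ as $a\to0$, and $O(a^{-1/2}\log a)$ as $a\to\infty$. By \eqref{r}, the function $r$ continues smoothly across $\ell(a)$, is odd about that point, and has slope $-1$ there. Thus $r/\delta$ is a smooth, even function of $\delta$ with value $1$ at $0$. This proves (1).

(2) In cylindrical coordinates about a geodesic, the metric of $\HH^3$ is
\[
ds^2+\sinh^2\!s\,d\vartheta^2+\cosh^2\!s\,d\eta^2 .
\]
The diffeomorphism $(s,\vartheta,\eta)\mapsto(s,\vartheta+a\eta,\eta)$ is bi-Lipschitz, because $|\tanh s|\leq1$. It carries a totally geodesic plane through the axis to a helicoid, which is therefore complete and bi-Lipschitz embedded. The helicoid is minimal, since it is invariant under the half turn about each of its rulings.

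Its metric is $ds^2+D\,d\eta^2$, with $s\in\R$ and $D=\cosh^2s+a^2\sinh^2s$. Put $r=\sqrt{a/D}$, $dx=r\,ds$ and $y=\sqrt a\,\eta$. The metric becomes $r^{-2}|dz|^2$. The identity $(dD/ds)^2=4(D-1)(D+a^2)$ shows that $r$ solves \eqref{r}, so $r=e^{-u_a}$. The rulings are geodesics, so $m$ is off-diagonal. The Gauss equation then gives $q=\pm i\,dz^2$, and a reflection of $\HH^3$ changes the sign. Finally, $\kappa=r^2\leq a$.

(3) Put $\sigma=\sqrt a\,x$ and $r=\sqrt a\,\varrho$. By \eqref{r}, $\varrho\to\operatorname{sech}\sigma$ uniformly on compact sets as $a\to\infty$. The quadratic form of $\Lcal_a$, divided by $\sqrt a$, is
\[
\int\bigl(\psi_\sigma^2+2(a^{-2}\varrho^{-2}-\varrho^2)\psi^2\bigr)\,d\sigma .
\]
For fixed $\psi$ with compact support, this tends to $\int(\psi_\sigma^2-2\psi^2\operatorname{sech}^2\sigma)\,d\sigma$. The latter form takes the value $-2$ on $\operatorname{sech}\sigma$, so it is negative on a cut-off of that function. This proves the first assertion.

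The function $u_a'$ is an odd solution of $\Lcal_a\psi=0$. It is positive on $(0,\ell(a))$ and tends to infinity at $\ell(a)$. A nonzero bounded solution $\psi$ must therefore be even, and we may take $\psi(0)=1$. The Wronskian is constant, so on $(0,\ell(a))$,
\[
(\psi/u_a')'=-u_a''(0)/(u_a')^2<0 .
\]
Since $\psi/u_a'\to0$ at $\ell(a)$, it follows that $\psi>0$ everywhere. But a positive solution makes the quadratic form nonnegative, which contradicts the first assertion.

(4) By Sturm's theorem, the second Neumann eigenfunction $\psi$ is odd, and can be taken positive on $(0,x_0]$. Let $\lambda_2$ be its eigenvalue. Multiply its equation by $e^{2u_a}u_a'$ and integrate by parts to obtain
\[
\lambda_2\int_0^{x_0}e^{2u_a}\psi\,u_a'\,dx=\psi(x_0)\,u_a''(x_0)>0 .
\]
Hence $\lambda_2>0$.
\end{proof}

\end{document}
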